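\documentclass[aps,preprint,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\met}{E_T^{\rm miss}}
\newcommand{\bino}{\widetilde{B}}
\newcommand{\ax}{\tilde{a}}
\newcommand{\gno}{\tilde{g}}
\newcommand{\gb}{\bar\gamma}
\newcommand{\gev}{\;{\rm GeV}}
\newcommand{\tev}{\;{\rm TeV}}
\newcommand{\fbi}{\,{\rm fb}^{-1}}

\begin{document}

\title{Probing an axino LSP beyond the supernova bound\\
with delayed photons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If a light axino is the lightest supersymmetric particle (LSP) of a hadronic
axion model and the Bino is the next lightest, the Bino lifetime measures the
axion decay constant $f_a$. Early LHC data were shown to reach
$f_a\sim10^7$ GeV. The CMS limits on long-lived neutralinos decaying to photons
correspond to about $6\times10^8$ GeV, which is below the supernova bound of
$10^9$ GeV. We show that existing data reach past this bound. Heavy Binos from
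gluino decays are slow, and we derive a conservative closed formula for their
yield in a CMS delayed-photon selection in which no event was observed. The
calculation is at parton level and takes the photon efficiency as an input.
For an efficiency of 50\%, Bino masses of 0.85--1.25 TeV and a gluino 450 GeV
heavier, bands of $f_a$ extending up to $(2.7$--$3.5)\times10^9$ GeV are excluded
at 95\% C.L. The exclusion still reaches $10^9$ GeV for an efficiency of 11\%.
\end{abstract}

\maketitle

Dark matter may interact far too weakly to be produced directly at a collider.
The axion is the best known candidate of this kind, and most of what we know
about its decay constant $f_a$ comes from stars and cosmology. Supersymmetry
opens another route. If $R$ parity is conserved and the axino is the lightest
supersymmetric particle (LSP), every cascade ends in an axino. The production
rate is then independent of $f_a$, which only sets the lifetime of the
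next-to-lightest particle (NLSP).

For a Bino NLSP the signal is a photon with missing transverse energy
$\met$~\cite{Hisano,Maki}. Chang, Lee and Song~\cite{CLS} compared this model
with the data available in 2011. For their benchmark they excluded $f_a$ up to
about $10^8\gev$ for Binos within the reach of LEP, and a band around $10^7\gev$
for heavier Binos from gluino decays at the LHC. Further LHC signals in the
hadronic axion window, $f_a\sim10^6\gev$, were studied in Ref.~\cite{Redino}.
ATLAS and CMS have since improved the searches for displaced and delayed
photons~\cite{ATLAS8,CMS}. As we show below, the published CMS limits
correspond to $f_a\lesssim6\times10^8\gev$. Higher scales are probed by
Higgsino decays in the DFSZ model~\cite{Hoshino,ATLASDV}, but these rely on a
tree-level coupling that the hadronic axion does not have.

Our aim is to extend the collider exclusion for the hadronic axion above
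$10^9\gev$. At a fixed decay length, $f_a$ grows as the Bino mass to the power
$3/2$. A heavy Bino is also slow, so that its photon arrives late. The use of
timing to find slow neutral particles is well known~\cite{Toback,Liu}. We add an
analytic bound on the timing acceptance, which lets us apply the CMS event
counts to Binos of about 1 TeV.

We first recall the model. The axion decay constant is normalized by
\begin{equation}
{\cal L}=\frac{\alpha_s}{8\pi}\,\frac{a}{f_a}\,
G^a_{\mu\nu}\widetilde G^{a\mu\nu}.
\end{equation}
In the hadronic model~\cite{KSVZ} this term is generated by heavy quarks.
Rare kaon decays give a laboratory bound of order $10^5\gev$ in the absence of
flavor-violating couplings~\cite{NA62}. Neutron star cooling gives
$f_a\gtrsim4\times10^8\gev$~\cite{NS}, and a recent analysis of SN~1987A gives
$f_a\gtrsim1.0^{+0.5}_{-0.2}\times10^9\gev$~\cite{SN}.

With supersymmetry, $SU(2)_L$ singlet heavy quarks also induce
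\begin{equation}
{\cal L}_{\ax\bino}=\frac{\alpha\,C_{aY}}{8\pi\cos^2\theta_W f_a}\,
\bar{\ax}\gamma_5\sigma_{\mu\nu}\bino
\left(\cos\theta_WF^{\mu\nu}-\sin\theta_WZ^{\mu\nu}\right).
\end{equation}
As in Ref.~\cite{CLS}, we take $C_{aY}=5/3$ and neglect the axino mass.
For a Bino of mass $m$ the widths are~\cite{Baer}
\begin{equation}
\Gamma_{\gamma\ax}=\frac{\alpha^2C_{aY}^2\,m^3}{128\pi^3\cos^2\theta_Wf_a^2},
\qquad
\frac{\Gamma_{Z\ax}}{\Gamma_{\gamma\ax}}
=\tan^2\theta_W\left(1-\frac{m_Z^2}{m^2}\right)^2
\left(1+\frac{m_Z^2}{2m^2}\right).
\end{equation}
With $\alpha=1/128$ and $\sin^2\theta_W=0.231$, the proper decay length is
\begin{equation}
L\equiv c\tau_{\bino}=9.87\,{\rm m}\times B_\gamma
\left(\frac{1\tev}{m}\right)^3
\left(\frac{f_a/C_{aY}}{10^9\gev}\right)^2 .
\label{eq:L}
\end{equation}
Here $B_\gamma$ is the photon branching ratio, equal to 0.77 for $m\gg m_Z$.
Since the Bino is a Majorana particle, the photon is isotropic in its rest frame.

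For production we use the standard simplified model. Gluinos of mass
$M=m+\Delta$ are produced in pairs and decay promptly to $q\bar q\bino$, with
light quarks distributed according to phase space. The other superpartners are
too heavy to be produced. The competing width $\Gamma(\gno\to g\ax)$ is of order
$10^{-14}\gev$ for the values of $f_a$ of interest and is negligible.

CMS searched for delayed photons at $\sqrt s=13\tev$~\cite{CMS}. In the SPS8
model of gauge mediation it excluded neutralino masses up to 320, 525, 360 and
215 GeV for $L=0.1$, 1, 10 and 100 m. If we ignore the small difference in
$B_\gamma$ between axino and gravitino decays, Eq.~(\ref{eq:L}) maps these
points to
\begin{equation}
f_a\simeq3\times10^7,\quad 2\times10^8,\quad 4\times10^8,\quad
6\times10^8\gev .
\label{eq:old}
\end{equation}

To go further we use the event counts. The 2017 selection, with integrated
luminosity ${\cal L}_{\rm int}=41.5\fbi$, requires a photon with $p_T>70\gev$ in
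the barrel of the electromagnetic calorimeter (ECAL), $|\eta|<1.444$. It also
requires three jets with $p_T>30\gev$ and $|\eta|<3$, and a scalar sum of jet
transverse momenta $H_T>400\gev$. The sample is split into one-photon and
two-photon categories. Table~5 of Ref.~\cite{CMS} lists the events whose photon
delay $t_\gamma$ lies between 1.5 and 25 ns. There is none with $\met>300\gev$
in the first category, and none with $\met>200\gev$ in the second. Hence the
expected number of signal events in the two categories together obeys
\begin{equation}
N\left(1.5\,{\rm ns}<t_\gamma<25\,{\rm ns},\ \met>300\gev\right)<3.0
\quad\mbox{at 95\% C.L.}
\label{eq:limit}
\end{equation}
No background estimate is needed.

We calculate $N$ in the following approximations.
\begin{itemize}
\item[(i)] The kinematics is that of leading-order parton-level events, with the
parton densities of Eq.~(\ref{eq:pdf}). The rate is normalized to the
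approximate NNLO+NNLL cross section $\sigma$~\cite{NNLL}.
\item[(ii)] The timing acceptance is treated with the full kinematics, because
it depends strongly on the velocities. The cuts on momenta are applied as
separate factors, evaluated for gluinos and Binos at rest.
\item[(iii)] An event that passes these cuts is recorded and selected with
probability $\epsilon$. CMS quotes an average efficiency of about 70\% for both
its standard and its out-of-time photon identification. We take $\epsilon=0.5$,
to allow for the trigger, shower-shape, resolution and event-cleaning losses,
and we keep the dependence on $\epsilon$ explicit.
\end{itemize}

We begin with the timing, and measure lengths in meters. Let a Bino have
rapidity $\xi$ along its direction of motion, so that $\gamma=\cosh\xi$, and put
$v=\sinh\xi$. If it decays at proper time $u/c$, the decay occurs at
$ct=u\gamma$ and at a point $\mathbf X$ with $|\mathbf X|=uv$. Its photon hits the
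ECAL at a point $\mathbf H$ with delay
$ct_\gamma=u\gamma+|\mathbf H-\mathbf X|-|\mathbf H|$. By the triangle inequality,
\begin{equation}
ue^{-\xi}\le ct_\gamma\le ue^{\xi}
\label{eq:triangle}
\end{equation}
for every direction of the photon. We count only decays in the window
\begin{equation}
u_0<u<u_0+\ell(\gamma),\qquad u_0=0.45\,e^{\xi},\qquad
\ell(\gamma)=\max(7-5\gamma,\,0).
\label{eq:window}
\end{equation}
It is empty for $\gamma\ge1.4$. For $\gamma<1.4$ it has three properties.

First, its photons pass the timing cut. Equation~(\ref{eq:triangle}) gives
\begin{equation}
0.45<ct_\gamma<7e^\xi-2.05\,e^{2\xi}-2.5\le\frac{49}{8.2}-2.5<3.48,
\end{equation}
so $t_\gamma$ lies between 1.5 and 11.6 ns.
Second, its decays occur before the ECAL, whose inner radius is 1.29 m.
The inequality $(4\gamma-5)^2\ge0$ gives $v\le(5\gamma-4)/3$. Therefore
$u<7-4.55\gamma+0.45v\le6.4-3.8\gamma$, and
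\begin{equation}
|\mathbf X|<\tfrac13(5\gamma-4)(6.4-3.8\gamma)<1.24 .
\end{equation}
Third, its midpoint is
\begin{equation}
\bar u=3.5-2.05\gamma+0.45v\le3.5-\sqrt{2.05^2-0.45^2}=1.5 .
\end{equation}
By convexity of the exponential, the probability of a decay in the window is
then at least $(\ell/L)\,e^{-1.5/L}$.

The other Bino could supply an earlier photon, on which the time would be
measured. We therefore discard events in which it decays with $u<u_0$ inside
the volume enclosed by the ECAL. By Eq.~(\ref{eq:triangle}), any remaining
photon is later than 1.5 ns. To avoid double counting, we give the event weight
$1/2$ if this Bino also decays in its window. For $\gamma<1.4$ the mean weight is
\begin{equation}
\tfrac12\left[e^{-u_0/L}+e^{-(u_0+\ell)/L}\right]\ge e^{-1.5/L}.
\end{equation}
For $\gamma\ge1.4$ we use the fact that the enclosed volume lies within
$|\mathbf X|<3.5$. The discarded decays have
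$u<\min(0.45e^\xi,\,3.5/\sinh\xi)<1.9$, so the mean weight exceeds $e^{-1.9/L}$.
Summing over the choice of the first Bino, the fraction of events with a usable
delayed photon is at least
\begin{equation}
\frac{B_\gamma}{L}\,e^{-3.4/L}\,
\big\langle\ell(\gamma_1)+\ell(\gamma_2)\big\rangle ,
\label{eq:timing}
\end{equation}
where $\gamma_{1,2}$ are the Lorentz factors of the two Binos.

We next bound this average. The phase space of a massless quark pair does not
depend on its invariant mass. The Bino Lorentz factor $\gamma'$ in the gluino
frame thus has density proportional to $\sqrt{\gamma'^2-1}$ on $[1,1+\delta]$,
where $\delta=\Delta^2/(2Mm)$. Its mean is at most
$1+\frac35\delta\sqrt{1+\delta/2}$. For $\delta\le0.135$, which covers our
spectra, this is below
\begin{equation}
\kappa=1+0.62\,\delta .
\end{equation}
The decay is isotropic, so the mean laboratory Lorentz factor of the Bino is at
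most $\kappa$ times that of its parent. Since $\ell$ is convex and
nonincreasing, Jensen's inequality gives
\begin{equation}
\big\langle\ell(\gamma_1)+\ell(\gamma_2)\big\rangle\ge
2\big\langle\ell(\kappa\gb)\big\rangle,\qquad
\gb=\frac{(x_1+x_2)\sqrt s}{4M}.
\label{eq:jensen}
\end{equation}
Here $\gb$ is the average Lorentz factor of the two gluinos and $x_{1,2}$ are the
parton momentum fractions. The production angle has dropped out.

For the shapes of the parton densities at large $x$ we take
\begin{equation}
xg(x),\ x\bar q(x)\propto e^{-\lambda x},\qquad
xq(x)\propto x^2e^{-\lambda x},\qquad\lambda=12 .
\label{eq:pdf}
\end{equation}
These forms match the gluon, sea and valence up-quark benchmark densities of
Ref.~\cite{LH} to about 20\% at $x=0.1$, 0.3 and 0.5, at a scale of 100 GeV.
The down quark is softer. Evolution to the TeV scale softens all the densities
further, which favors slow gluinos.

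The partonic cross sections for decoupled squarks are~\cite{Beenakker}
\begin{align}
\hat\sigma_{q\bar q}&\propto\beta(1-\beta^2)(1-\beta^2/3),\qquad
\hat\sigma_{gg}\propto\beta(1-\beta^2)\,S(\beta^2),\nonumber\\
S(b)&=\frac23(7-2b-b^2)\frac{{\rm artanh}\sqrt b}{\sqrt b}
-\frac{11}{3}+\frac{17}{9}b ,
\end{align}
where $\beta$ is the gluino velocity in the pair frame. Let $y$ be the rapidity
of the pair and $C=\cosh y$. Then $1-\beta^2=C^2/\gb^2$ and
$dx_1dx_2/(x_1x_2)=2\,dy\,d\gb/\gb$. We substitute
$\sinh y=\sqrt{\gb^2-1}\,\sin\phi$, so that
\begin{equation}
C^2=\cos^2\phi+\gb^2\sin^2\phi,\qquad\beta^2=(1-\gb^{-2})\cos^2\phi .
\end{equation}
In the $q\bar q$ channel the two beam assignments give a factor
$x_1^2+x_2^2\propto(2C^2-1)/(1-\beta^2)$. In each channel we then find
\begin{equation}
\frac{d\sigma}{d\gb}\propto(\gb-1)\,e^{-\omega\gb}\,G(\gb),\qquad
\omega=\frac{4\lambda M}{\sqrt s},
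\label{eq:dist}
\end{equation}
with
\begin{align}
G_{gg}&=\frac{\gb+1}{\gb^4}\int_0^{\pi/2}\!d\phi\,\cos^2\phi\;C\,S(\beta^2),\\
G_{q\bar q}&=\frac{\gb+1}{\gb}\int_0^{\pi/2}\!d\phi\,\cos^2\phi\,
\Big(1-\frac{\beta^2}{3}\Big)\frac{2C-1/C}{\gb}.
\end{align}

Both functions decrease with $\gb$. To show this, write $D=\gb\,d/d\gb$, so that
$DC=C-\cos^2\phi/C$ and $D\beta^2=2(1-\beta^2)\cos^2\phi/C^2$.
The Taylor coefficients of $S$ are $c_0=1$, $c_1=19/9$ and
\begin{equation}
c_n=\frac23\left(\frac7{2n+1}-\frac2{2n-1}-\frac1{2n-3}\right)<\frac{4}{3n}
\qquad(n\ge2).
\end{equation}
Only $c_2=-8/45$ is negative. It follows that $S\ge1$ and $(1-b)S'(b)\le19/9$
on $[0,1)$. Since $C\ge1$,
\begin{equation}
D(CS)=CS+\frac{\cos^2\phi}{C}\left[2(1-\beta^2)S'-S\right]
\le CS+\frac{29}{9}\cos^2\phi .
\end{equation}
Using also $CS\ge\cos^2\phi+\gb\sin^2\phi$, we obtain
\begin{equation}
\frac{\gb^4}{\gb+1}\,DG_{gg}\le\frac\pi4\left[\frac{29}{12}
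-\Big(2+\frac1{\gb+1}\Big)\frac{3+\gb}{4}\right]\le-\frac{\pi}{48}.
\end{equation}
In $G_{q\bar q}$ the factors $(\gb+1)/\gb$ and $1-\beta^2/3$ decrease, and the
second lies between $2/3$ and 1. For the last factor,
\begin{equation}
\gb\,D\,\frac{2C-1/C}{\gb}=\frac{2\sin^2\phi}{C}-\frac{\cos^2\phi}{C^3}.
\label{eq:last}
\end{equation}
Let $I=\int_0^{\pi/2}d\phi\,\sin^2\phi\cos^2\phi/C$. Integrating the
$\phi$ derivative of $\sin\phi\cos^3\phi/C$ shows that
$\int_0^{\pi/2}d\phi\,\cos^4\phi/C^3=3I$. The integral of Eq.~(\ref{eq:last})
with weight $\cos^2\phi\,(1-\beta^2/3)$ is therefore at most
$2I-\frac23\cdot3I=0$, and $G_{q\bar q}$ decreases too.

Two nonincreasing functions of one variable have nonnegative covariance.
Replacing $G$ by a constant in Eq.~(\ref{eq:dist}) can thus only lower the mean
of $\ell(\kappa\gb)$. Whatever the relative weight of the two channels,
\begin{align}
\big\langle\ell(\kappa\gb)\big\rangle\ge\Lambda
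&\equiv\int_0^\infty dk\,\omega^2k\,e^{-\omega k}\,\ell\big(\kappa(1+k)\big)
\nonumber\\
&=\frac{5\kappa}{\omega}\left[w-2+(w+2)e^{-w}\right]{\rm m},\qquad
w=\omega\left(\frac{1.4}{\kappa}-1\right).
\label{eq:Lambda}
\end{align}

We turn to the cuts on momenta, where approximation (ii) enters. The photon has
momentum $(m/2)\,\mathbf n$, with $\mathbf n$ isotropic. Put $r=600\gev/m$, and
choose the $x$ axis along the total transverse momentum of all other visible
objects. Whatever the size of that momentum, $\met<300\gev$ is possible only if
\begin{equation}
n_x<0,\ \ |n_y|<r\qquad\mbox{or}\qquad n_x\ge0,\ \ n_x^2+n_y^2<r^2 .
\end{equation}
These sets have probabilities $r/2$ and $(1-\sqrt{1-r^2})/2$. All other photons
have $p_T\ge300\gev$, and they lie in the barrel if $r\ge0.45$. For
$0.6\tev<m<1.33\tev$ the photon and $\met$ cuts are therefore passed with
probability at least
\begin{equation}
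A=\tfrac12\left(1-r+\sqrt{1-r^2}\right).
\label{eq:A}
\end{equation}
This holds for every configuration of the jets.

For the jet cuts we use only the four quarks. Each pair carries an energy of at
least $E_0=(M^2-m^2)/(2M)$, and we assign it this minimum. To leading order in
$\Delta/M$, phase space gives independent isotropic directions and energy
fractions $z$ and $1-z$ with density $6z(1-z)$. With $h=30\gev/E_0$ and
$h'=\sqrt{1-h^2}$, a quark has $p_T<30\gev$ with probability
\begin{equation}
P(z\sin\theta<h)=1-h'+3h^2\ln\frac{1+h'}{h}-2h^2h' .
\end{equation}
This is below 0.054 for $E_0\ge370\gev$, which we assume. The probability of
$|\eta|>3$ is 0.005, so a given quark is lost with probability below 0.06.
A quark merges with another one of given direction, $\Delta R<0.4$, with
probability at most $\pi(0.4)^2/4\pi=0.04$.

Fewer than three jets remain only if at least two of these four losses and six
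mergers occur. The losses within one pair are negatively correlated, so this
has probability at most
\begin{equation}
6(0.06)^2+24(0.06)(0.04)+15(0.04)^2<0.11 .
\end{equation}
A single loss or merger lowers $H_T$ by less than $E_0/10$. The sum of the four
quark transverse momenta has mean $\pi E_0/2$ and variance
$\frac65(\frac23-\frac{\pi^2}{16})E_0^2<0.06E_0^2$. By the one-sided Chebyshev
inequality, the jet cuts are passed with probability at least
\begin{equation}
K=0.89-\frac{0.06}{0.06+\left(1.47-400\gev/E_0\right)^2}.
\label{eq:K}
\end{equation}

Combining Eqs.~(\ref{eq:timing}), (\ref{eq:jensen}), (\ref{eq:Lambda}),
(\ref{eq:A}) and (\ref{eq:K}) gives our main formula. Within approximations
(i)--(iii),
\begin{equation}
N\ge\frac{\epsilon L_0}{L}\,e^{-3.4\,{\rm m}/L},\qquad
L_0=2\,\sigma{\cal L}_{\rm int}\,B_\gamma\,A\,K\,\Lambda .
\label{eq:main}
\end{equation}
By Eq.~(\ref{eq:limit}), every $L$ with $L\,e^{3.4\,{\rm m}/L}<\epsilon L_0/3$ is
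excluded. This interval is nonempty if
$\epsilon>\epsilon_{\min}=27.7\,{\rm m}/L_0$. Equation~(\ref{eq:L}) converts it
into a band of
\begin{equation}
f_a=6.05\times10^8\gev\;\frac{C_{aY}}{5/3}
\left(\frac{L}{1\,{\rm m}}\right)^{1/2}\left(\frac{m}{1\tev}\right)^{3/2}.
\end{equation}

\begin{table}
\caption{Excluded bands at 95\% C.L. from Eq.~(\ref{eq:main}), for
$\epsilon=0.5$ and $C_{aY}=5/3$. Masses are in TeV and lengths in meters.
The cross sections are central values for decoupled squarks~\cite{NNLL}.
The ends of the bands are rounded inward.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$M$ & $m$ & $\sigma$ [fb] & $\Lambda$ & $A$ & $K$ & $L_0$ & $L$ &
$f_a$ [$10^9$ GeV] & $\epsilon_{\min}$\\ \hline
1.3 & 0.85 & 52.2 & 0.339 & 0.501 & 0.612 & 346 & 0.80--54 & 0.43--3.4 & 0.09\\
1.4 & 0.95 & 28.4 & 0.402 & 0.572 & 0.628 & 262 & 0.87--40 & 0.53--3.5 & 0.11\\
1.5 & 1.05 & 15.7 & 0.463 & 0.625 & 0.640 & 186 & 0.99--27 & 0.65--3.4 & 0.15\\
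1.6 & 1.15 & 8.87 & 0.522 & 0.666 & 0.650 & 128 & 1.2--17  & 0.81--3.1 & 0.22\\
1.7 & 1.25 & 5.07 & 0.577 & 0.699 & 0.658 & 86  & 1.6--10  & 1.1--2.7  & 0.33\\
\hline
1.5 & 0.90 & 15.7 & 0.330 & 0.539 & 0.761 & 136 & 1.2--18  & 0.56--2.2 & 0.21
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} gives the results for five spectra with $\Delta=450\gev$ and one
with $\Delta=600\gev$. Every band extends above Eq.~(\ref{eq:old}) and above the
supernova bound. The lighter spectra are also constrained by searches for jets
plus $\met$ when the Binos leave the detector. The Bino at 1.25 TeV, however, is
beyond the CMS search of that type with $137\fbi$, which reaches neutralino
masses of 1.2 TeV for this decay chain~\cite{MT2}. Below the bands the decays
become too early for our window. That region belongs to the prompt and
non-pointing photon searches, and we derive no limit there.

It remains to assess the approximations. The counted Binos typically have
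$\xi\simeq0.5$. The transverse boosts of the two gluinos are opposite, so they
cancel on average in the recoil against the photon. We have estimated three
other effects that approximation (ii) omits, using the heaviest spectrum.
The photon energy is spread uniformly between $e^{\mp\xi}m/2$. Averaging
Eq.~(\ref{eq:A}) over this range, with $A$ frozen for $r<0.45$, lowers $A$ from
0.70 to 0.67. For a Bino that moves exactly along the beam and decays after
0.7 m, the barrel acceptance is 0.78 instead of 0.89. A transverse
four-velocity $v_T$ of the gluino multiplies the mean quark $p_T$ by
$1+\frac34v_T^2+O(v_T^4)$ and its mean square by $1+2v_T^2$. For $v_T^2=0.18$
this lowers $K$ by about 0.03 or less. These are estimates of the corrections,
not strict bounds on them.

The cross sections are uncertain by 20--25\%. Harder parton densities, with
$\lambda=10$, lower $\Lambda$ by 21\% for $(M,m)=(1.5,1.05)\tev$. The least
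certain input is $\epsilon$, which only a detector simulation can determine.
All of these act as an overall factor in Eq.~(\ref{eq:main}), and the upper end
of a band scales roughly as its square root. For $(M,m)=(1.4,0.95)\tev$, halving
the yield lowers the upper end to about $2.4\times10^9\gev$. The value
$f_a=10^9\gev$ remains excluded if the yield is 4.5 times smaller than we have
assumed. The heaviest spectrum has a smaller margin, a factor of 1.5.
On the other hand, we have dropped all Binos with $\gamma>1.4$, all decays
beyond 1.24 m, all delays above 11.6 ns and all jets from initial-state
radiation. Each of these would add signal.

In conclusion, we have derived a closed formula for the delayed-photon yield of
heavy Binos from gluino decays, and applied it to a CMS selection with no
observed events. For a photon efficiency of 50\% it excludes bands of the
hadronic axion decay constant that extend up to $3.5\times10^9\gev$. This is
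more than two orders of magnitude above the LHC reach found in Ref.~\cite{CLS},
and about six times the value implied by the published CMS mass limits.
The exclusion depends on the superpartner spectrum, as the earlier ones do.
To our knowledge it is the first collider exclusion in this model that enters
the range of $f_a$ allowed by SN~1987A.

\end{document}
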